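\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CX}{\mathcal X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

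\begin{document}

\title{The Size of Ramified Kloosterman Sets on Split Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Kloosterman sets of principal congruence subgroups of a split simply connected group, for every Weyl element and uniformly in the level and the moduli. The bound is best possible up to a power of the logarithm of the level. This answers, for these groups, a question of Assing, Blomer and Nelson, who obtained such a bound for one Weyl element of $\SL_n$. The same bound holds for every open subgroup of $G(\CO)$ normalized by the compact torus. For the longest Weyl element, outside types $A_1$ and $A_2$, it holds for every open subgroup of $G(\CO)$.
\end{abstract}

\subjclass[2020]{Primary: 11L05, 22E50; Secondary: 11F72, 22E35}
\keywords{Kloosterman sets, congruence subgroups, intertwining operators}

\maketitle
\tableofcontents

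\section{Introduction}

\subsubsection{Kloosterman sets}

The exponential sums in the Kuznetsov formula are indexed by finite sets of double cosets, called Kloosterman sets. When the level varies, one needs the size of these sets with explicit dependence on it. The difficulty lies at the ramified primes, those dividing the level.

Let $F$ be a non-archimedean local field. We write $v$ for its valuation, $\CO$ for its valuation ring, $\fp=\varpi\CO$ for the prime ideal, and $q=|\CO/\fp|$.

Let $G$ be a simply connected Chevalley group with Borel subgroup $B=AN$, opposite unipotent subgroup $\overline N$, Weyl group $W$ and simple roots $\alpha_1,\dots,\alpha_m$. An algebraic group and its group of $F$-points are denoted by the same letter. Put $K=G(\CO)$ and $K_d=\ker(K\to G(\CO/\fp^d))$. Each $t\in A$ factors uniquely as
\[
t=t_0t_r,\qquad t_0\in A(\CO),\qquad t_r=\prod_{i=1}^m\alpha_i^\vee(\varpi^{-r_i}),\quad r\in\BZ^m,
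\]
and we put $|r|=r_1+\dots+r_m$.

For $w\in W$, let $\dot w\in G(\BZ)$ be the representative fixed in Section~\ref{sec:inversions}, and let $N_w=N\cap\dot w^{-1}\overline N\dot w$. The Kloosterman set of an open subgroup $H\subset K$ is
\[
X_H(t\dot w)=(N\cap H)\backslash\bigl(Nt\dot wN_w\cap H\bigr)/(N_w\cap H).
\]
Its cardinality bounds every Kloosterman sum attached to $H$ and $t\dot w$.

\begin{example}
Let $G=\SL_2$, $w\ne1$ and $t=\diag(c^{-1},c)$, so that $r=v(c)$. Then $Nt\dot wN$ consists of the matrices with lower left entry $c$. For $d\ge1$, the set $X_{K_d}(t\dot w)$ is empty if $r<d$. If $r\ge d$, the lower right entry identifies it with $(1+\fp^d)/(1+\fp^{d+r})$. It then has $q^r$ elements, whatever the value of $t_0$.
\end{example}

The theory on $\GL_n$ goes back to Bump, Friedberg and Goldfeld \cite{BFG88}, Friedberg \cite{Fri87} and Stevens \cite{Ste87}. For $H=K$, D\k{a}browski and Reeder \cite{DR98} computed the size of the Kloosterman sets for all Weyl elements. It is at most $q^{|r|}$ times a polynomial in $|r|$. Cancellation in the sums was obtained by Blomer and Man \cite{BM24} for certain Weyl elements of $\GL_n$, and by Cai, Chai, Liu and Yang \cite{CCLY26} for the longest element of any split group.

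Uniformity in the level became important in work on Sarnak's density conjecture, beginning with Blomer's treatment of Hecke congruence subgroups \cite{Blo23}. Principal congruence subgroups bring a new difficulty. The group $A\cap K_d$ has index about $q^{dm}$ in $A(\CO)$, and $|X_{K_d}(t\dot w)|$ depends on $t_0$ in general. Passing by positivity from the mean over $t_0$ to a single $t_0$ loses this index.

Assing and Blomer \cite{AB24} dealt with this loss at squarefree level for the Weyl element $w_*$ of $\SL_n$ that exchanges the first and last coordinates. Assing, Blomer and Nelson \cite{ABN24} proved the sharp bound for $w_*$ at all levels and all moduli, by evaluating an explicit $p$-adic integral. In \cite[\S1.5, (3) and (4)]{ABN24} they pose the problem of understanding ramified Kloosterman sets for arbitrary Weyl elements, for other congruence subgroups, and for groups other than $\SL_n$.

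\subsubsection{Main results}

Let $w\in W$ have length $\ell$. Let $J$ be the set of indices that occur in a reduced word for $w$, and put
\[
m_w=|J|,\qquad A_w=\prod_{i\in J}\alpha_i^\vee(\CO^\times).
\]
If $w$ lies in no proper standard Levi subgroup, then $m_w=m$ and $A_w=A(\CO)$.

\begin{defn}[Expected size]
Let $A_H=A\cap NH$ be the image of $B\cap H$ in $A$. It is an open subgroup of $A(\CO)$. Put
\[
E_H(w,r)=\frac{[N_w(\CO):N_w\cap H]}{[A_w:A_w\cap A_H]}\;q^{|r|}.
\]
\end{defn}

The denominator is the index that is lost by the positivity argument. For principal congruence subgroups,
\[
E_{K_d}(w,r)=(1-q^{-1})^{-m_w}\,q^{d(\ell-m_w)+|r|}.
\]

\begin{thm}[Theorem \ref{thm:upper}]\label{thm:main}
Let $d\ge1$, and let $K_d\subset H\subset K$ be a subgroup normalized by $A(\CO)$. Let $w\in W$ and $t=t_0t_r\in A$. Then $X_H(t\dot w)$ is empty unless $r\in\BZ_{\ge0}^m$, and in that case
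\[
|X_H(t\dot w)|\le 4^\ell\,(1+d)^{3\ell/2}\,(1+|r|)^{\ell-m_w}\,E_H(w,r).
\]
\end{thm}

The hypothesis holds for $K_d$, and for the inverse image in $K$ of any standard parabolic subgroup modulo $\fp^d$, or of its unipotent radical. The next theorem shows that neither $E_H(w,r)$ nor the exponent $\ell-m_w$ can be improved, already for moduli bounded by a fixed power of the level.

\begin{thm}[Corollary \ref{cor:lower}]\label{thm:sharp}
There is a constant $C$, depending only on the root system, with the following property. Let $d\ge1$, let $K_d\subset H\subset K$ be any subgroup, and let $w\ne1$. For every integer $L\ge Cd$ there is $t=t_0t_r$ with $|r|\le L$ and
\[
|X_H(t\dot w)|\ge C^{-1}L^{\ell-m_w}\,E_H(w,r).
\]
\end{thm}

Under a mild condition on $w$ we also obtain a formula with main term and error term for each individual $t$ (Theorem~\ref{thm:pointwise}). For small moduli the sets can be very unevenly distributed in $t_0$.

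\begin{example}
Let $G=\SL_3$, $H=K_d$, and let $w$ be the longest element. If $g\in Nt\dot wN$, then the last entry of $t$ and the inverse of its first entry are, up to sign, the Pl\"ucker coordinates
\[
g_{31},\qquad g_{21}g_{32}-g_{22}g_{31}.
\]
If $g\in K_d$ and $v(g_{31})=d$, their ratio is congruent to $-1$ modulo $\fp^d$. So for $r=(d,d)$, the Kloosterman set is empty for all but a proportion $O(q^{-d})$ of the elements $t_0$. In particular, Theorem~\ref{thm:main} cannot be proved by showing equidistribution in $t_0$.
\end{example}

For subgroups that are not normalized by the torus, we prove the same bound with an extra factor $q^{d\kappa(w)}$. The exponent $\kappa(w)\in[0,m_w/2]$ depends only on the inversions of $w$ (Definition~\ref{def:kappa}). This factor is necessary for $\SL_2$ (Section~\ref{sec:SL2}), but it is often equal to $1$.

\begin{thm}[Theorem \ref{thm:upper} and Proposition \ref{prop:long}]\label{thm:long}
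Suppose that $G$ has no simple factor of type $A_1$ or $A_2$, and let $w$ be the longest Weyl element. Then the conclusion of Theorem~\ref{thm:main} holds for every subgroup $K_d\subset H\subset K$.
\end{thm}

We now state the global result for $\SL_n$, in the normalization used in \cite{AB24,ABN24}. Let $\Gamma(M)\subset\SL_n(\BZ)$ be the principal congruence subgroup of level $M$, and put
\[
D=\diag(M^{n-1},\dots,M,1),\qquad \Gamma(M)^\natural=D^{-1}\Gamma(M)D.
\]
For nonzero integers $c_1,\dots,c_{n-1}$, let $t(c)=\diag(1/c_1,\,c_1/c_2,\dots,c_{n-1})$ and
\[
X^\natural_M(w,c)=N(\BZ)\backslash\bigl(N(\BQ)\,t(c)\dot w\,N_w(\BQ)\cap\Gamma(M)^\natural\bigr)/N_w(\BZ).
\]

\begin{thm}[Section \ref{sec:SLn}]\label{thm:SLn}
If $w$ lies in no proper standard Levi subgroup of $\SL_n$, then
\[
|X^\natural_M(w,c)|\ll_{n,\varepsilon}\frac{M^{n(n-1)(n-2)/6}}{M^{n-1}}\;|c_1\cdots c_{n-1}|^{1+\varepsilon}.
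\]
\end{thm}

This covers every block anti-diagonal $w\ne1$, hence every nontrivial Weyl element in the Kuznetsov formula. The case $w=w_*$ is due to \cite{ABN24}. We do not address cancellation in the sums, nor the parts of \cite[\S1.5 (4)]{ABN24} that concern non-split groups and Bessel distributions.

\subsubsection{The proof}

We expand $|X_H(t_0t_r\dot w)|$ in characters $\eta$ of $A(\CO)$. For each $\eta$, the generating series in $r$ is the value at $1$ of an intertwining operator applied to an $H$-fixed vector. This link between Kloosterman sets and intertwining operators is known; see \cite{DR98} and \cite[\S1.5]{ABN24}.

We do not compute the value. We bound it by the norm of the operator on the unitary axis, as in the classical bound for the entries of a scattering matrix. After the poles are removed, the norm is at most
\[
2^\ell\prod_{\beta\in R_w}q^{-a(\eta\circ\beta^\vee)/2}.
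\]
Here $R_w$ is the set of positive roots made negative by $w^{-1}$, and $a(\cdot)$ is the conductor exponent (Proposition~\ref{prop:series}).

There are about $q^a$ characters of $\CO^\times$ of conductor exponent $a$. So one root saves only the square root of what is needed to sum over one character. The other half of the saving comes from the action of the torus on Kloosterman sets, a device that goes back to Stevens \cite{Ste87}. Conjugation by $A(\CO)$ shows that only $w$-invariant characters $\eta$ contribute. We construct a permutation $\beta\mapsto\beta^*$ of $R_w$ such that, for all these characters,
\[
\eta\circ(\beta^*)^\vee=(\eta\circ\beta^\vee)^{-1}
\]
(Lemma~\ref{lem:perm}). A cycle of length at least two gives the full saving for its one free character. On a cycle of length one the character is quadratic, and there are few such characters. The sum over $\eta$ is therefore bounded by a power of $d$.

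\section{Intertwining operators}

\subsection{Inversion sets and principal series}\label{sec:inversions}

Haar measures are normalized so that $\CO$, $K$, $A(\CO)$ and $N_w(\CO)$ have volume one. The simple coroots form a basis of the cocharacter lattice of $A$, which we thereby identify with $\BZ^m$. Thus $|\beta^\vee|$ is the height of a positive coroot $\beta^\vee$, and the monomial $z^{\lambda}$ is defined for $z\in(\BC^\times)^m$ and any cocharacter $\lambda$. The modulus character $\delta$ of $B$ satisfies
\[
\delta^{1/2}(\alpha_i^\vee(x))=|x|,\qquad \delta^{1/2}(t_0t_r)=q^{|r|}.
\]
For a character $\xi$ of $\CO^\times$, put $a(\xi)=0$ if $\xi=1$. Otherwise let $a(\xi)$ be the least $a\ge1$ such that $\xi$ is trivial on $1+\fp^a$.

In $\SL_2$ we use the matrices
\[
n(u)=\mat1u01,\qquad \overline n(u)=\mat10u1,\qquad \omega=\mat0{-1}10 .
\]
For $u\ne0$ they satisfy
\begin{equation}\label{eq:SL2}
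\omega\, n(u)=\mat{u^{-1}}{-1}{0}{u}\overline n(u^{-1}).
\end{equation}
Let $\varphi_i:\SL_2\to G$ be the homomorphism over $\BZ$ attached to $\alpha_i$. The simple reflection $s_i$ is represented by $\dot s_i=\varphi_i(\omega)$.

Fix $w\in W$ and a reduced word $w=s_{i_1}\cdots s_{i_\ell}$. Put
\[
\dot w=\dot s_{i_1}\cdots\dot s_{i_\ell},\qquad w_j=s_{i_1}\cdots s_{i_j},\qquad \beta_j=w_{j-1}\alpha_{i_j},
\]
where the empty product is $1$. The roots $\beta_1,\dots,\beta_\ell$ are distinct, and they form the set
\[
R_w=\{\beta>0: w^{-1}\beta<0\}.
\]
The roots of $N_w$ are the elements of $R_{w^{-1}}$. Let $R_w^\vee=\{\beta^\vee:\beta\in R_w\}$ and $Q_w=\bigoplus_{i\in J}\BZ\alpha_i^\vee$.

\begin{lem}\label{lem:basis}
The set $R_w^\vee$ lies in $Q_w$ and contains a $\BZ$-basis of $Q_w$.
\end{lem}

\begin{proof}
We have $\beta_j^\vee\in\alpha_{i_j}^\vee+\sum_{k<j}\BZ\alpha_{i_k}^\vee$. For each $i\in J$, take the first $j$ with $i_j=i$. The corresponding coroots are obtained from the $\alpha_i^\vee$, $i\in J$, by a unitriangular matrix.
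\end{proof}

For a quasi-character $\chi$ of $A$, let $I(\chi)$ be the space of smooth functions $f$ on $G$ with
\[
f(uag)=(\chi\delta^{1/2})(a)f(g),\qquad u\in N,\ a\in A.
\]
Put $\chi^w(a)=\chi(\dot wa\dot w^{-1})$. When it converges absolutely, the integral
\[
M_w(\chi)f(g)=\int_{N_w}f(\dot wug)\,du
\]
defines a $G$-equivariant map $I(\chi)\to I(\chi^w)$; see \cite{Cas80}.

Fix $d\ge1$. For a character $\eta$ of $A(\CO)/(A\cap K_d)$, let $V_\eta$ be the space of functions $f$ on $K/K_d$ with
\[
f(uak)=\eta(a)f(k),\qquad u\in N(\CO),\ a\in A(\CO).
\]
We give it the norm of $L^2(K)$. For $z\in(\BC^\times)^m$, put
\[
\chi_{\eta,z}(t_0t_r)=\eta(t_0)z^{-r}.
\]
Then $\chi_{\eta,z}(\lambda(\varpi))=z^\lambda$ for every cocharacter $\lambda$. Since $G=BK$, restriction to $K$ identifies $I(\chi_{\eta,z})^{K_d}$ with $V_\eta$. We regard $M_w(\chi_{\eta,z})$ as a map $V_\eta\to V_{\eta^w}$ depending on $z$.

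\subsection{Simple reflections}

For $\SL_2$ we identify quasi-characters of the torus with quasi-characters $\mu$ of $F^\times$ through the coroot, and write $M(\mu)$ for the intertwining operator. The following result is classical; see \cite[Chapter 2, \S3]{GGP69} and \cite[\S4.5]{Bum97}. We recall the proof to fix the normalization.

\begin{thm}[Rank one]\label{thm:rankone}
Let $\mu\ne1$ be unitary, and put $a=a(\mu|_{\CO^\times})$. The analytic continuation of $M(\mu)$ multiplies the norm of $L^2(\SL_2(\CO))$ by
\[
q^{-a/2}\quad\text{if }a>0,\qquad\qquad \frac{|1-q^{-1}\mu(\varpi)|}{|1-\mu(\varpi)|}\quad\text{if }a=0.
\]
\end{thm}

\begin{proof}
For $\phi\in I(\mu)$ put $\phi^\flat(x)=\phi(\omega n(x))$. For unitary $\mu$ we have $\int_F|\phi^\flat|^2=(1+q^{-1})\|\phi\|^2$. In the range of convergence, \eqref{eq:SL2} gives
\[
(M(\mu)\phi)^\flat(x)=\int_F\phi^\flat(x-u)\,\mu(u)\,\frac{du}{|u|}.
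\]
If $\phi^\flat$ has compact support, the right side is a Tate integral, and the identity continues analytically in $\mu$. By Tate's local functional equation \cite{Tat67}, the Fourier transform of $\mu(u)|u|^{-1}$, taken with an additive character of conductor $\CO$, is $\Gamma(\mu)\mu^{-1}$. The constant $|\Gamma(\mu)|$ is the number in the statement. Plancherel's formula now gives the claim for these $\phi$.

Such vectors are dense. The operator $M(\mu)$ commutes with the projections onto the finite-dimensional spaces of vectors fixed by the principal congruence subgroups. It therefore agrees on all of $I(\mu)$ with its continuous extension from this dense subspace.
\end{proof}

\begin{lem}\label{lem:simple}
Let $s=s_i$, $\xi=\eta\circ\alpha_i^\vee$ and $y=z_i$. The integral $M_s(\chi_{\eta,z})$ converges absolutely for $|y|<1$, and as a map on $V_\eta$ it depends only on $\eta$ and $y$. Put
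\[
T_s(y)=\begin{cases}(1-y)M_s(\chi_{\eta,z}),&\xi=1,\\ M_s(\chi_{\eta,z}),&\xi\ne1.\end{cases}
\]
\begin{enumerate}
\item $T_s(y)$ is a polynomial in $y$ of degree at most $d$.
\item If $|y|=1$, then $\|T_s(y)\|\le2q^{-a(\xi)/2}$.
\item If $\xi=1$, then $T_s(1)f=(1-q^{-1})f$ for all $f\in V_\eta$.
\item If $\eta=1$, then $T_s(0)$ fixes the constant functions.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu=\chi_{\eta,z}\circ\alpha_i^\vee$, so that $\mu|_{\CO^\times}=\xi$ and $\mu(\varpi)=y$. Let $f\in V_\eta$ and $k\in K$. Applying \eqref{eq:SL2} for $u\notin\CO$ and substituting $x=u^{-1}$, we obtain
\begin{equation}\label{eq:explicit}
M_s(\chi_{\eta,z})f(k)=\int_\CO f\bigl(\varphi_i(\omega n(u))k\bigr)\,du+\int_\fp\mu(x)\,f\bigl(\varphi_i(\overline n(x))k\bigr)\,\frac{dx}{|x|}.
\end{equation}
The part $v(x)=j$ of the second integral is $y^j$ times a quantity independent of $z$. Since $K_d$ is normal in $K$, we have $f(\varphi_i(\overline n(x))k)=f(k)$ for $x\in\fp^d$. So the part $x\in\fp^d$ vanishes if $\xi\ne1$, and equals
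\[
(1-q^{-1})\frac{y^d}{1-y}\,f(k)
\]
if $\xi=1$. This proves everything except (2).

For (2), put $f_k(h)=f(\varphi_i(h)k)$ for $h\in\SL_2(\CO)$. This is the restriction of a vector in $I(\mu)$, and $\|f\|^2=\int_K\|f_k\|^2\,dk$. By \eqref{eq:explicit}, the map $f\mapsto f_k$ carries $T_s(y)$ to the corresponding operator for $\SL_2$. Theorem~\ref{thm:rankone} shows that $T_s(y)$ multiplies norms by $q^{-a(\xi)/2}$ if $\xi\ne1$, and by $|1-q^{-1}y|\le2$ if $\xi=1$ and $y\ne1$. The remaining case follows from (3).
\end{proof}

\subsection{General Weyl elements}

For a character $\eta$ of $A(\CO)/(A\cap K_d)$, put
\[
\Psi_\eta=\{\beta\in R_w:\eta\circ\beta^\vee=1\},\qquad \sigma(\eta)=\prod_{\beta\in R_w}q^{-a(\eta\circ\beta^\vee)/2}.
\]
By Lemma~\ref{lem:basis}, we have $\Psi_\eta=R_w$ if and only if $\eta$ is trivial on $A_w$. Let
\[
\CM=\Bigl\{\sum_{\beta\in R_w}n_\beta\beta^\vee:\ n_\beta\in\{0,1,\dots,d\}\Bigr\}.
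\]

\begin{prop}\label{prop:operator}
The integral $M_w(\chi_{\eta,z})$ converges absolutely when $0<|z_i|<1$ for all $i$. The operator
\[
T_w(z)=\prod_{\beta\in\Psi_\eta}(1-z^{\beta^\vee})\cdot M_w(\chi_{\eta,z}):\ V_\eta\longrightarrow V_{\eta^w}
\]
has the following properties.
\begin{enumerate}
\item It is a polynomial in $z$ involving only the monomials $z^\lambda$ with $\lambda\in\CM$. It commutes with right translation by $K$.
\item If $|z_i|=1$ for all $i$, then $\|T_w(z)\|\le2^\ell\sigma(\eta)$.
\item If $\eta$ is trivial on $A_w$, then $T_w(1,\dots,1)f=(1-q^{-1})^\ell f$.
\item If $\eta=1$, then $T_w(0)$ fixes the constant functions.
\end{enumerate}
\end{prop}

\begin{proof}
Write $s=s_{i_j}$. Multiplication gives an isomorphism of $\CO$-schemes
\[
(\dot s^{-1}N_{w_{j-1}}\dot s)\times N_s\longrightarrow N_{w_j},
\]
compatible with the Haar measures. Hence, for $\chi=\chi_{\eta,z}$,
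\[
M_{w_j}(\chi)=M_s(\chi^{w_{j-1}})\circ M_{w_{j-1}}(\chi),\qquad \chi^{w_{j-1}}\circ\alpha_{i_j}^\vee=\chi\circ\beta_j^\vee .
\]
Since $|z^{\beta_j^\vee}|<1$, absolute convergence follows by induction from Lemma~\ref{lem:simple}, applied to absolute values.

Thus $T_w(z)$ is a product of $\ell$ operators of the kind considered in Lemma~\ref{lem:simple}. The $j$th of them has $\xi=\eta\circ\beta_j^\vee$ and $y=z^{\beta_j^\vee}$. Equivariance holds in the range of convergence, hence for all $z$. The other assertions follow factor by factor.
\end{proof}

\section{Counting Kloosterman sets}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:sharp}. Throughout, $d\ge1$ and $H$ is a subgroup with $K_d\subset H\subset K$.

\subsection{Fourier expansion on the torus}

For $t\in A$, put
\[
Y(t)=\{u\in N_w:\ t\dot wu\in NH\}.
\]

\begin{lem}\label{lem:Y}
We have $|X_H(t\dot w)|=[N_w(\CO):N_w\cap H]\,\vol Y(t)$. Moreover $Y(at)=Y(t)$ for $a\in A_H$.
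\end{lem}

\begin{proof}
An element of $Nt\dot wN_w$ has a unique expression $u_1t\dot wu$ with $u_1\in N$ and $u\in N_w$. Sending it to $u$ induces a surjection
\[
X_H(t\dot w)\longrightarrow Y(t)/(N_w\cap H).
\]
If $u_1t\dot wu$ and $u_2t\dot wu$ both lie in $H$, then $u_2u_1^{-1}\in N\cap H$. So the map is also injective. The second assertion holds because $aNH=NH$ for $a\in A_H$.
\end{proof}

Let $\Xi$ be the group of characters of $A(\CO)/A_H$, and let $\Xi_0$ be the subgroup of characters trivial on $A_w$. Then
\[
|\Xi|=\vol(A_H)^{-1},\qquad [\Xi:\Xi_0]=[A_w:A_w\cap A_H].
\]
Every $\eta\in\Xi$ is trivial on $A\cap K_d$. For $\eta\in\Xi$ and $r\in\BZ^m$, put
\[
b_\eta(r)=|\Xi|\,q^{-|r|}\int_{A(\CO)}\vol Y(t_0t_r)\,\overline{\eta(t_0)}\,dt_0 .
\]
The volumes are finite, as the proof of Proposition~\ref{prop:series} will show. By Lemma~\ref{lem:Y} and Fourier inversion on the finite group $A(\CO)/A_H$,
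\begin{equation}\label{eq:fourier}
\nu(t_0t_r):=\frac{|X_H(t_0t_r\dot w)|}{E_H(w,r)}=\frac1{|\Xi_0|}\sum_{\eta\in\Xi}b_\eta(r)\,\eta(t_0).
\end{equation}

\begin{lem}\label{lem:invariant}
Suppose that $A(\CO)$ normalizes $H$. Then $b_\eta=0$ unless $\eta^w=\eta$.
\end{lem}

\begin{proof}
Let $a\in A(\CO)$ and $a'=a\,\dot wa^{-1}\dot w^{-1}$. Conjugation by $a$ preserves $NH$, and
\[
a(t\dot wu)a^{-1}=a't\,\dot w\,(aua^{-1}).
\]
Hence $Y(a't)=aY(t)a^{-1}$, which has the same volume as $Y(t)$. It follows that $b_\eta(r)=\eta(a')b_\eta(r)$. Finally, $\eta(a')=\eta(a)\eta^w(a)^{-1}$.
\end{proof}

\subsection{The generating series}

\begin{prop}\label{prop:series}
For each $\eta\in\Xi$ there is a polynomial $P_\eta(z)=\sum_{\lambda\in\CM}p_\eta(\lambda)z^\lambda$ such that
\[
\sum_{r\in\BZ^m}b_\eta(r)z^r=\frac{P_\eta(z)}{\prod_{\beta\in\Psi_\eta}(1-z^{\beta^\vee})},\qquad 0<|z_i|<1,
\]
with absolute convergence. It satisfies
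\[
|P_\eta(z)|\le2^\ell\sigma(\eta)\qquad\text{when }|z_1|=\dots=|z_m|=1.
\]
If $\eta\in\Xi_0$, then $P_\eta(1,\dots,1)=(1-q^{-1})^\ell$. If $H=K$, then $P_1(0)=1$.
\end{prop}

\begin{proof}
Let $\chi=\chi_{\eta,z}$, and put
\[
f(g)=|\Xi|\int_A\mathbf 1_{NH}(tg)\,(\chi\delta^{1/2})(t)^{-1}\,dt .
\]
This function lies in $I(\chi)$, is right $H$-invariant, and is supported on $BH$. Since $A\cap NH=A_H$, we have $f(1)=1$. Its restriction $f_\eta\in V_\eta$ to $K$ is therefore supported on $B(\CO)H$, where it is given by
\[
f_\eta(uah)=\eta(a),\qquad u\in N(\CO),\ a\in A(\CO),\ h\in H.
\]
In particular $f_\eta$ does not depend on $z$. Interchanging the integrals gives
\[
M_w(\chi)f(1)=|\Xi|\int_A\vol Y(t)\,(\chi\delta^{1/2})(t)^{-1}\,dt=\sum_{r\in\BZ^m}b_\eta(r)z^r.
\]
For $\eta=1$ and $0<z_i<1$ all terms are nonnegative, and the left side is finite by Proposition~\ref{prop:operator}. As $\vol Y(t)$ is $A_H$-invariant, this shows that it is finite. It also justifies the interchange for all $\eta$ and $z$.

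The formula in the proposition now holds with
\[
P_\eta(z)=(T_w(z)f_\eta)(1).
\]
Suppose that all $|z_i|=1$. The function $T_w(z)f_\eta$ lies in $V_{\eta^w}$ and is right $H$-invariant. Its absolute value is therefore equal to $|P_\eta(z)|$ on all of $B(\CO)H$. Hence
\[
|P_\eta(z)|^2\vol(B(\CO)H)\le\|T_w(z)f_\eta\|^2\le\|T_w(z)\|^2\,\|f_\eta\|^2=\|T_w(z)\|^2\vol(B(\CO)H).
\]
The volumes cancel, and Proposition~\ref{prop:operator}(2) gives the bound. The last two assertions follow from parts (3) and (4) of that proposition.
\end{proof}

For $\Psi\subset R_w$ and $r\in\BZ^m$, define the partition function
\[
\CK_\Psi(r)=\#\Bigl\{(n_\beta)\in\BZ_{\ge0}^\Psi:\ \sum_{\beta\in\Psi}n_\beta\beta^\vee=r\Bigr\}.
\]
It increases with $\Psi$, and it vanishes unless $r\in Q_w\cap\BZ_{\ge0}^m$. In any partition each $n_\beta$ is at most $|r|$. If the coroots of $\Psi$ have rank $k$, then $k$ of the $n_\beta$ are determined by the others. Therefore
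\begin{equation}\label{eq:partition}
\CK_\Psi(r)\le(1+|r|)^{|\Psi|-k},\qquad r\in\BZ_{\ge0}^m.
\end{equation}

\begin{cor}\label{cor:coeff}
For $\eta\in\Xi$ we have
\begin{equation}\label{eq:convolution}
b_\eta(r)=\sum_{\lambda\in\CM}p_\eta(\lambda)\,\CK_{\Psi_\eta}(r-\lambda),\qquad
\sum_{\lambda\in\CM}|p_\eta(\lambda)|\le2^\ell(1+d)^{\ell/2}\sigma(\eta).
\end{equation}
In particular $b_\eta(r)=0$ unless $r\in Q_w\cap\BZ_{\ge0}^m$, and in that case
\[
|b_\eta(r)|\le2^\ell(1+d)^{\ell/2}(1+|r|)^{\ell-m_w}\sigma(\eta).
\]
\end{cor}

\begin{proof}
The identity follows by comparing Laurent coefficients in Proposition~\ref{prop:series}. Parseval's formula gives $\sum_\lambda|p_\eta(\lambda)|^2\le4^\ell\sigma(\eta)^2$. Since $|\CM|\le(1+d)^\ell$, the inequality in \eqref{eq:convolution} follows by Cauchy--Schwarz. For the last bound use $\CK_{\Psi_\eta}\le\CK_{R_w}$, Lemma~\ref{lem:basis} and \eqref{eq:partition}.
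\end{proof}

\subsection{Summation over characters}

It remains to sum $\sigma(\eta)$. Let $\CX_d$ be the group of characters of $(\CO/\fp^d)^\times$.

\begin{lem}\label{lem:conductors}
We have
\[
\sum_{\xi\in\CX_d}q^{-a(\xi)}\le1+d,\qquad\qquad \sum_{\xi\in\CX_d,\ \xi^2=1}q^{-a(\xi)/2}\le1+2d.
\]
\end{lem}

\begin{proof}
Let $1\le a\le d$. There are at most $q^a$ characters of conductor exponent $a$, which gives the first bound. The number of quadratic ones is at most the number of solutions of $x^2=1$ in $\CO/\fp^a$. Any solution satisfies $x\equiv\pm1\pmod{\fp^{\lceil a/2\rceil}}$, so there are at most $2q^{a/2}$ of them.
\end{proof}

Let $\beta\in R_w$. Since $w$ has finite order and $w^{-1}\beta<0$, there is a least $k\ge1$ with $w^k\beta<0$. Put
\[
\beta^*=-w^k\beta .
\]

\begin{lem}[A permutation of the inversion set]\label{lem:perm}
The map $\beta\mapsto\beta^*$ is a permutation of $R_w$. If $\eta^w=\eta$, then
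\[
\eta\circ(\beta^*)^\vee=(\eta\circ\beta^\vee)^{-1},\qquad\beta\in R_w.
\]
\end{lem}

\begin{proof}
The root $\beta^*$ is positive, and $w^{-1}\beta^*=-w^{k-1}\beta$ is negative by the minimality of $k$. So $\beta^*\in R_w$.

Suppose that $\beta^*=\gamma^*$, with exponents $k\ge k'$. Then $\gamma=w^{k-k'}\beta$. If $k>k'$, then $w^{-1}\gamma=w^{k-k'-1}\beta$ is positive, again by minimality. This contradicts $\gamma\in R_w$. Hence $k=k'$ and $\beta=\gamma$.

If $\eta^w=\eta$, then $\eta\circ(w\gamma)^\vee=\eta\circ\gamma^\vee$ for every root $\gamma$. This gives the last assertion.
\end{proof}

When $H$ is not normalized by the torus, all characters can contribute. We then use the following invariant.

\begin{defn}\label{def:kappa}
Consider the pairs of disjoint subsets $S,S'\subset R_w^\vee$ such that $S$ is a $\BZ$-basis of $Q_w$ and $S'$ can be extended to a $\BZ$-basis of $Q_w$. Let $\kappa(w)$ be the minimum of $(m_w-|S'|)/2$ over these pairs.
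\end{defn}

By Lemma~\ref{lem:basis} there is such a pair with $S'=\emptyset$, so $0\le\kappa(w)\le m_w/2$.

\begin{prop}\label{prop:sum}
We have
\[
\frac1{|\Xi_0|}\sum_{\eta\in\Xi,\ \eta^w=\eta}\sigma(\eta)\le(1+2d)^\ell,\qquad\qquad
\frac1{|\Xi_0|}\sum_{\eta\in\Xi}\sigma(\eta)\le(1+d)^{m_w}q^{d\kappa(w)}.
\]
\end{prop}

\begin{proof}
To $\eta\in\Xi$ attach the homomorphism $\theta\in\Hom(Q_w,\CX_d)$ given by $\theta(\lambda)=\eta\circ\lambda$. The map $\eta\mapsto\theta$ has kernel $\Xi_0$, and $\sigma(\eta)$ depends only on $\theta$. So each left side is a sum over distinct homomorphisms $\theta$.

Suppose that $\eta^w=\eta$. Choose one root $\beta$ in each cycle of the permutation $*$, and put $\xi=\theta(\beta^\vee)$. By Lemma~\ref{lem:perm}, the values of $\theta$ along the cycle are alternately $\xi$ and $\xi^{-1}$. By Lemma~\ref{lem:basis}, these characters $\xi$, one for each cycle, determine $\theta$.

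A cycle of length at least two contributes a factor at most $q^{-a(\xi)}$ to $\sigma(\eta)$. A cycle of length one contributes $q^{-a(\xi)/2}$, and forces $\xi^2=1$. By Lemma~\ref{lem:conductors}, the sum over $\xi$ is at most $1+2d$ in both cases. There are at most $\ell$ cycles, and the first bound follows.

For the second bound, choose $S,S'$ attaining the minimum in Definition~\ref{def:kappa}. By Cauchy--Schwarz, the sum is at most
\[
\Bigl(\sum_\theta\prod_{\lambda\in S}q^{-a(\theta(\lambda))}\Bigr)^{1/2}
\Bigl(\sum_\theta\prod_{\lambda\in S'}q^{-a(\theta(\lambda))}\Bigr)^{1/2},
\]
where $\theta$ runs over $\Hom(Q_w,\CX_d)$. Evaluation on any basis of $Q_w$ identifies this group with $\CX_d^{m_w}$, and $|\CX_d|\le q^d$. By Lemma~\ref{lem:conductors}, the two sums are at most $(1+d)^{m_w}$ and $(1+d)^{|S'|}q^{d(m_w-|S'|)}$ respectively.
\end{proof}

\begin{thm}\label{thm:upper}
Let $t=t_0t_r$. The set $X_H(t\dot w)$ is empty unless $r\in Q_w\cap\BZ_{\ge0}^m$. In that case
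\[
|X_H(t\dot w)|\le4^\ell(1+d)^{3\ell/2}(1+|r|)^{\ell-m_w}\,q^{d\kappa(w)}\,E_H(w,r).
\]
If $A(\CO)$ normalizes $H$, the factor $q^{d\kappa(w)}$ can be omitted.
\end{thm}

\begin{proof}
Insert Corollary~\ref{cor:coeff} into \eqref{eq:fourier}. In general, apply the second bound of Proposition~\ref{prop:sum}. If $A(\CO)$ normalizes $H$, apply Lemma~\ref{lem:invariant} and the first bound. Both $(1+d)^{m_w}$ and $(1+2d)^\ell$ are at most $2^\ell(1+d)^\ell$.
\end{proof}

\subsection{Sharpness}

In this subsection $w\ne1$, and implied constants depend only on the root system. Let $\overline\nu(r)$ be the mean of $\nu(t_0t_r)$ over $t_0\in A_w$, and put
\[
h=\sum_{\beta\in R_w}|\beta^\vee|,\qquad c_w=\Bigl(\ell!\prod_{\beta\in R_w}|\beta^\vee|\Bigr)^{-1}.
\]

\begin{prop}\label{prop:mean}
For every integer $L\ge dh$,
\[
\sum_{|r|\le L}\overline\nu(r)=c_w(1-q^{-1})^\ell L^\ell+O(dL^{\ell-1}).
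\]
\end{prop}

\begin{proof}
By \eqref{eq:fourier}, $\overline\nu(r)$ is the mean of $b_\eta(r)$ over $\eta\in\Xi_0$. For these characters $\Psi_\eta=R_w$. Putting $z=(x,\dots,x)$ in Proposition~\ref{prop:series}, we obtain
\[
\sum_r\overline\nu(r)x^{|r|}=\frac{p(x)}{\prod_{\beta\in R_w}(1-x^{|\beta^\vee|})},\qquad p(x)=\sum_{j=0}^{dh}p_jx^j.
\]
Here $p(1)=(1-q^{-1})^\ell$, and $|p(x)|\le2^\ell$ on the unit circle. In particular $\sum_j|p_j|\ll d^{1/2}$, by Parseval's formula.

For $k\ge0$, the number of $(n_\beta)\in\BZ_{\ge0}^{R_w}$ with $\sum n_\beta|\beta^\vee|\le k$ is $c_wk^\ell+O((1+k)^{\ell-1})$. Hence
\[
\sum_{|r|\le L}\overline\nu(r)=c_w\sum_{j=0}^{dh}p_j(L-j)^\ell+O(d^{1/2}L^{\ell-1}).
\]
Bernstein's inequality for polynomials on the unit circle gives
\[
\Bigl|\sum_jp_jj^k\Bigr|=\Bigl|\Bigl(\Bigl(x\frac{\partial}{\partial x}\Bigr)^kp\Bigr)(1)\Bigr|\le2^\ell(dh)^k.
\]
Expanding $(L-j)^\ell$ and using $dh\le L$, we find that $\sum_jp_j(L-j)^\ell=p(1)L^\ell+O(dL^{\ell-1})$.
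\end{proof}

\begin{cor}\label{cor:lower}
If $L$ is an integer and $L/d$ is large enough in terms of the root system, there is $t=t_0t_r$ with $|r|\le L$ and $\nu(t)\gg L^{\ell-m_w}$.
\end{cor}

\begin{proof}
Since $q\ge2$, the sum in Proposition~\ref{prop:mean} is $\gg L^\ell$. By Theorem~\ref{thm:upper}, it has at most $(1+L)^{m_w}$ nonzero terms.
\end{proof}

For many Weyl elements, the trivial character already gives the main term for each $t$.

\begin{thm}\label{thm:pointwise}
Suppose that $A(\CO)$ normalizes $H$, and that $R_w^\vee\setminus\{\beta^\vee\}$ has rank $m$ for every $\beta\in R_w$. Then, for all $t_0\in A(\CO)$ and $r\in\BZ_{\ge0}^m$,
\[
\frac{|X_H(t_0t_r\dot w)|}{E_H(w,r)}=(1-q^{-1})^\ell\,\CK_{R_w}(r)+O\bigl((1+d)^{3\ell/2}(1+|r|)^{\ell-m-1}\bigr).
\]
\end{thm}

\begin{proof}
Here $m_w=m$, so $\Xi_0=\{1\}$. Put $U=(1+|r|)^{\ell-m-1}$. By \eqref{eq:partition} and the hypothesis, $\CK_\Psi(r')\le U$ for every proper subset $\Psi\subset R_w$ and every $r'$ with $|r'|\le|r|$.

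If $\eta\ne1$, then $\Psi_\eta$ is a proper subset of $R_w$. By \eqref{eq:convolution}, Lemma~\ref{lem:invariant} and Proposition~\ref{prop:sum}, these characters contribute $O((1+d)^{3\ell/2}U)$ to \eqref{eq:fourier}.

For $\eta=1$ we use the identity
\[
\CK_{R_w}(r')-\CK_{R_w}(r'-\beta^\vee)=\CK_{R_w\setminus\{\beta\}}(r').
\]
It gives $|\CK_{R_w}(r)-\CK_{R_w}(r-\lambda)|\le\ell dU$ for $\lambda\in\CM$. Since $\sum_\lambda p_1(\lambda)=(1-q^{-1})^\ell$, formula \eqref{eq:convolution} yields
\[
b_1(r)=(1-q^{-1})^\ell\,\CK_{R_w}(r)+O\bigl((1+d)^{\ell/2+1}U\bigr).
\]
This proves the theorem, as $\ell\ge1$.
\end{proof}

\section{Special cases}

\subsection{The longest Weyl element}

For the longest element, $R_w^\vee$ is the set of all positive coroots. The rank hypothesis of Theorem~\ref{thm:pointwise} then holds if $G$ has no factor of type $A_1$, because a simple coroot can be replaced by its sum with an adjacent one. The next proposition, together with Theorem~\ref{thm:upper}, proves Theorem~\ref{thm:long}.

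\begin{prop}\label{prop:long}
If $G$ has no simple factor of type $A_1$ or $A_2$ and $w$ is the longest element, then $\kappa(w)=0$.
\end{prop}

\begin{proof}
Take for $S$ the set of simple coroots. We need a $\BZ$-basis $S'$ made of non-simple positive coroots, and we may assume that the coroot system is irreducible. Its Dynkin diagram contains a connected subdiagram of type $B_2$, $G_2$ or $A_3$.

In the first two cases, let $a$ be the short and $b$ the long simple coroot of the subdiagram, and start with $\{a+b,\,2a+b\}$. In the third case, let $a,b,c$ be its simple coroots with $b$ in the middle, and start with $\{a+b,\,b+c,\,a+b+c\}$. In each case this is a $\BZ$-basis of the lattice of the subdiagram.

Now adjoin the remaining vertices one at a time, keeping the subdiagram connected. When a vertex $e$ adjacent to an earlier vertex $e'$ is adjoined, add the coroot $e+e'$. The set remains a $\BZ$-basis at each step.
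\end{proof}

\subsection{\texorpdfstring{$\SL_2$}{SL2}}\label{sec:SL2}

For $G=\SL_2$ and $w\ne1$ we have $\kappa(w)=1/2$. We show that the factor $q^{d/2}$ in Theorem~\ref{thm:upper} is needed. Let $q$ be odd, and let $H$ be the inverse image in $K$ of the group
\[
\left\{\mat x{-y}yx:\ x,y\in\CO/\fp^d,\ x^2+y^2=1\right\}.
\]
Then $N\cap H=N\cap K_d$ and $A_H=\pm(A\cap K_d)$, so
\[
E_H(w,0)=\frac{2q}{q-1}\le3.
\]
The element $n(u)$ lies in $Y(1)$ exactly when $(1,u)$ is the bottom row of an element of $H$. This forces $u^2\in\fp^d$. Conversely, if $u^2\in\fp^d$, then $\mat u{u^2-1}1u\in H$. By Lemma~\ref{lem:Y},
\[
|X_H(\dot w)|=q^{\lfloor d/2\rfloor}.
\]

\subsection{Congruence subgroups over \texorpdfstring{$\BQ$}{Q}}

Let $M\ge1$. For each prime $p$, let $H_p$ be a subgroup of $G(\BZ_p)$ containing the kernel of reduction modulo $M$, and put $\Gamma=G(\BQ)\cap\prod_pH_p$. For $c\in(\BQ^\times)^m$, put $t(c)=\prod_i\alpha_i^\vee(c_i)^{-1}$ and $\|c\|=|c_1\cdots c_m|$. The global Kloosterman set is
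\[
X_\Gamma(w,c)=(N(\BQ)\cap\Gamma)\backslash\bigl(N(\BQ)\,t(c)\dot w\,N_w(\BQ)\cap\Gamma\bigr)/(N_w(\BQ)\cap\Gamma).
\]

\begin{cor}\label{cor:global}
Suppose that each $H_p$ is normalized by $A(\BZ_p)$, or that $\kappa(w)=0$. Then $X_\Gamma(w,c)$ is empty unless $c\in\BZ^m$, and
\[
|X_\Gamma(w,c)|\ll_{G,\varepsilon}M^\varepsilon\|c\|^{1+\varepsilon}\prod_{p\mid M}E_{H_p}(w,0).
\]
In particular, for the principal congruence subgroup of level $M$,
\begin{equation}\label{eq:principal}
|X_{\Gamma(M)}(w,c)|\ll_{G,\varepsilon}M^{\ell-m_w+\varepsilon}\,\|c\|^{1+\varepsilon}.
\end{equation}
\end{cor}

\begin{proof}
The natural map $X_\Gamma(w,c)\to\prod_pX_{H_p}(t(c)\dot w)$ is injective. Indeed, suppose that $u_1t(c)\dot wu_1'$ and $u_2t(c)\dot wu_2'$ have the same image. By uniqueness of the Bruhat decomposition, $u_2u_1^{-1}$ and $(u_1')^{-1}u_2'$ lie in every $H_p$, hence in $\Gamma$.

At the prime $p$ we have $r_i=v_p(c_i)$, so $c$ must be integral. If $p\nmid M\|c\|$, the local set has $b_1(0)=P_1(0)=1$ element, by Proposition~\ref{prop:series}. At the other primes we apply Theorem~\ref{thm:upper} with $d=\max\{1,v_p(M)\}$. The local set then has at most
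\[
C\bigl(1+v_p(M\|c\|)\bigr)^C\,p^{v_p(\|c\|)}\,E_{H_p}(w,0)
\]
elements, with $C$ depending only on $G$. The divisor bound gives the first estimate. For $\Gamma(M)$ the product over $p\mid M$ equals $M^\ell\phi(M)^{-m_w}$, where $\phi$ is Euler's function.
\end{proof}

\subsection{\texorpdfstring{$\SL_n$}{SLn}}\label{sec:SLn}

\begin{proof}[Proof of Theorem~\ref{thm:SLn}]
Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots and coroots. Conjugation by $D$ carries $\Gamma(M)^\natural$ to $\Gamma(M)$. It carries $t(c)\dot w$ to $t(c')\dot w$, where
\[
t(c')=t(c)\,D\dot wD^{-1}\dot w^{-1}=t(c)\,(\rho^\vee-w\rho^\vee)(M)=t(c)\prod_{\beta\in R_w}\beta^\vee(M).
\]
Thus $\|c'\|=M^{-h}\|c\|$, with $h=\sum_{\beta\in R_w}|\beta^\vee|$ as before. The heights of the roots of $N_w$ also add up to $h$, since
\[
\langle\rho-w^{-1}\rho,\rho^\vee\rangle=\langle\rho,\rho^\vee-w\rho^\vee\rangle .
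\]

The group $N(\BQ)\cap\Gamma(M)^\natural$ consists of the unipotent upper triangular matrices whose $(i,j)$ entry lies in $M^{1+i-j}\BZ$ for $i<j$. Hence
\[
[N(\BQ)\cap\Gamma(M)^\natural:N(\BZ)]=M^{n(n-1)(n-2)/6},\qquad
[N_w(\BQ)\cap\Gamma(M)^\natural:N_w(\BZ)]=M^{h-\ell}.
\]
As $N\times N_w$ acts freely on the double coset, we obtain
\[
|X^\natural_M(w,c)|=M^{n(n-1)(n-2)/6}\,M^{h-\ell}\,|X_{\Gamma(M)}(w,c')|.
\]

If this set is nonempty, then $c'$ is integral, so $M\le M^h\le\|c\|$. Since $m_w=n-1$, the bound \eqref{eq:principal} gives
\[
M^{h-\ell}\,|X_{\Gamma(M)}(w,c')|\ll M^{h-(n-1)}\,\|c'\|\,\|c\|^{\varepsilon}=M^{-(n-1)}\|c\|^{1+\varepsilon}.
\]
This proves the theorem.
\end{proof}

\begin{thebibliography}{CCLY26}

\bibitem[AB24]{AB24}
E.~Assing and V.~Blomer, \emph{The density conjecture for principal congruence subgroups}, Duke Math. J. \textbf{173} (2024).

\bibitem[ABN24]{ABN24}
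E.~Assing, V.~Blomer and P.~D. Nelson, \emph{Local analysis of the Kuznetsov formula and the density conjecture}, arXiv:2404.05561.

\bibitem[Blo23]{Blo23}
V.~Blomer, \emph{Density theorems for $\GL(n)$}, Invent. Math. \textbf{232} (2023).

\bibitem[BM24]{BM24}
V.~Blomer and S.~H. Man, \emph{Bounds for Kloosterman sums on $\GL(n)$}, Math. Ann. \textbf{390} (2024).

\bibitem[Bum97]{Bum97}
D.~Bump, \emph{Automorphic forms and representations}, Cambridge University Press, 1997.

\bibitem[BFG88]{BFG88}
D.~Bump, S.~Friedberg and D.~Goldfeld, \emph{Poincar\'e series and Kloosterman sums for $\SL(3,\BZ)$}, Acta Arith. \textbf{50} (1988), 31--89.

\bibitem[CCLY26]{CCLY26}
L.~Cai, J.~Chai, Y.~Liu and M.~Yang, \emph{Kloosterman sums and Pl\"ucker height zeta functions}, arXiv:2610.41332.

\bibitem[Cas80]{Cas80}
W.~Casselman, \emph{The unramified principal series of $p$-adic groups. I. The spherical function}, Compositio Math. \textbf{40} (1980), 387--406.

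\bibitem[DR98]{DR98}
R.~D\k{a}browski and M.~Reeder, \emph{Kloosterman sets in reductive groups}, J. Number Theory \textbf{73} (1998), 228--255.

\bibitem[Fri87]{Fri87}
S.~Friedberg, \emph{Poincar\'e series for $\GL(n)$: Fourier expansion, Kloosterman sums, and algebreo-geometric estimates}, Math. Z. \textbf{196} (1987), 165--188.

\bibitem[GGP69]{GGP69}
I.~M. Gelfand, M.~I. Graev and I.~I. Pyatetskii-Shapiro, \emph{Representation theory and automorphic functions}, Saunders, 1969.

\bibitem[Ste87]{Ste87}
G.~Stevens, \emph{Poincar\'e series on $\GL(r)$ and Kloostermann sums}, Math. Ann. \textbf{277} (1987), 25--51.

\bibitem[Tat67]{Tat67}
J.~Tate, \emph{Fourier analysis in number fields and Hecke's zeta-functions}, in: Algebraic Number Theory (J.~W.~S. Cassels and A.~Fr\"ohlich, eds.), Academic Press, 1967, 305--347.

\end{thebibliography}

\end{document}
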